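\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\modm}{\mathcal M}
\newcommand{\N}{\overline N}
\newcommand{\bb}{\mathbf b}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ep}{\epsilon}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Riemann--Roch formula for lattice points in compactified moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
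We express the Do--Norbury count of lattice points in $\M_{g,n}$ as a Riemann--Roch integral involving the Todd class of the logarithmic tangent bundle. This identifies every coefficient of the lattice point polynomials. Chaudhuri, Do and Moskovsky conjectured that these coefficients are non-negative. We show that the conjecture fails for all but finitely many $(g,n)$, and that in genus zero it holds exactly when $n\le6$. If each node is given weight $t$, then the coefficients of the even polynomials alternate in sign for all $(g,n)$ exactly when $t\le1/6$. We also prove that $\chi(\M_{g,n})/\chi(\modm_{g,n})\to e^{-2\pi^2}$ as $g\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Norbury \cite{Nor} counted lattice points in the moduli space $\modm_{g,n}$ of smooth curves, and Do and Norbury \cite{DN} extended the count to $\M_{g,n}$. Given positive integers $\bb=(b_1,\ldots,b_n)$, consider the stable curves that admit a map to $\mathbb P^1$ of degree $\sum b_i$, regular away from $0,1,\infty$, with a pole of order $b_i$ at the $i$th labeled point, ramification of order two at every point over $1$, and no unramified smooth point over $0$. The orbifold Euler characteristic of this locus is denoted $\N_{g,n}(\bb)$, and that of its intersection with $\modm_{g,n}$ is denoted $N_{g,n}(\bb)$. Throughout, $n\ge1$ and we write
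\[
D=3g-3+n,\qquad W=2g-2+n>0.
\]

Both counts vanish when $\sum b_i$ is odd. On every other coset of $2\mathbb Z^n$ they are polynomials of degree $D$ in $b_1^2,\ldots,b_n^2$. The main theorem of \cite{DN} identifies the two ends of $\N_{g,n}$: its top coefficients are intersection numbers of psi-classes, and $\N_{g,n}(\mathbf 0)=\chi(\M_{g,n})$. The meaning of the coefficients in between was left open. Chaudhuri, Do and Moskovsky \cite{CDM} proved that $\N_{g,n}$ satisfies a local topological recursion and proposed this as a route to the problem. They also conjectured that all of the coefficients are non-negative. In this paper, we identify the coefficients and disprove the conjecture.

It is useful to give each node a real weight $t$. For a dual graph $G$ of type $(g,n)$, let $h(v)$, $n(v)$ and $I(v)$ be the genus, valence and set of tails of a vertex $v$. Let $E(G)$ be the set of edges, not including tails. Put
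\begin{equation}\label{eq:state}
N_{g,n}(\bb;t)=\sum_G\frac{t^{|E(G)|}}{|\Aut G|}\prod_vN_{h(v),n(v)}(\bb_{I(v)},\mathbf0).
\end{equation}
Then $N_{g,n}(\bb;0)=N_{g,n}(\bb)$, and $N_{g,n}(\bb;1)=\N_{g,n}(\bb)$ by \cite[Theorem 3]{DN}. A \emph{parity class} is a vector $\ep\in\{0,1\}^n$ with even sum. We write $c^\ep_{g,\alpha}(t)$ for the coefficient of $b_1^{2\alpha_1}\cdots b_n^{2\alpha_n}$ in the polynomial representing $N_{g,n}(\bb;t)$ for $\bb\equiv\ep\pmod 2$.

\begin{definition}
With $B_k(x)$ the Bernoulli polynomials, define for $w\in\{0,1\}$
\[
\vartheta_w(x)=t\,\delta_{w,0}-\sum_{k\ge0}\frac{B_{2k+2}(w/2)}{(k+1)!}\,x^k,
\]
so that $\vartheta_0=t-\frac16+\frac x{60}-\cdots$ and $\vartheta_1=\frac1{12}-\frac{7x}{480}+\cdots$. For a parity class $\ep$, define
\[
\Theta^\ep=\sum_G\sum_w\frac{2^{-h^1(G)}}{|\Aut G|}\,(\iota_G)_*\prod_{e\in E(G)}\vartheta_{w(e)}(\psi_e'+\psi_e'')\ \in H^*(\M_{g,n}).
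\]
Here $\iota_G$ is the gluing map, $h^1(G)$ is the first Betti number, and $\psi_e',\psi_e''$ are the psi-classes at the ends of $e$. The inner sum is over maps $w:E(G)\to\{0,1\}$ such that, at each vertex, the values of $w$ on the incident half-edges and of $\ep$ on the incident tails have even sum.
\end{definition}

Let $T^{\log}$ be the bundle of vector fields on $\M_{g,n}$ tangent to the boundary, and let $\mathbb E$ be the Hodge bundle.

\begin{theorem}\label{th:rr}
For every $(g,n)$, every $t$ and every parity class $\ep$, the following hold.
\begin{itemize}
\item If $\bb\equiv\ep\pmod2$, then
\[
N_{g,n}(\bb;t)=2^g\int_{\M_{g,n}}\exp\Big(\frac14\sum_{i=1}^nb_i^2\psi_i\Big)\,\frac{\Td(T^{\log})}{\Td(\mathbb E^\vee)}\,\Theta^\ep.
\]
\item Equivalently, for every $\alpha$,
\[
c^\ep_{g,\alpha}(t)=\frac{2^{g-2|\alpha|}}{\alpha_1!\cdots\alpha_n!}\int_{\M_{g,n}}\psi_1^{\alpha_1}\cdots\psi_n^{\alpha_n}\,\frac{\Td(T^{\log})}{\Td(\mathbb E^\vee)}\,\Theta^\ep.
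\]
\end{itemize}
\end{theorem}

The exponential is the Chern character of $\bigotimes L_i^{b_i^2/4}$, where $L_i$ is the $i$th cotangent line. The formula therefore has the same shape as the Riemann--Roch formula for the number of lattice points in a polytope. The case $t=1$ and $|\alpha|=D$ is the formula for the top coefficients in \cite{DN}.

The remaining results concern the signs of the coefficients.

\begin{theorem}\label{th:neg}~
\begin{itemize}
\item If $2g-2+n\ge\max\{12,14t-2\}$, then for every parity class $\ep$ some $c^\ep_{g,\alpha}(t)$ is negative. In particular, every non-zero polynomial representing $\N_{g,n}$ has a negative coefficient once $2g-2+n\ge12$.
\item If $g+n\ge8$, then $\N_{g,n}$ has a negative coefficient.
\item The coefficients of $\N_{0,n}$ are all non-negative if and only if $n\le6$.
\end{itemize}
\end{theorem}

So no choice of node weight rescues the conjecture. There is instead a law of alternating signs, and we determine the exact range of $t$ in which it holds.

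\begin{theorem}\label{th:alt}
The inequalities
\[
(-1)^{D-|\alpha|}\,c^{\mathbf0}_{g,\alpha}(t)\ \ge\ |c^\ep_{g,\alpha}(t)|
\]
hold for all $g,n,\alpha,\ep$ if and only if $t\le\frac16$. If $t<\frac16$, then the left side is strictly positive whenever $|\alpha|\le D$.
\end{theorem}

This includes the uncompactified count $N_{g,n}$. For $\N_{g,n}$, the same signs reappear at both ends of the polynomial in large genus.

\begin{theorem}\label{th:large}
Fix $n$ and $t$, and let $g\to\infty$.
\begin{itemize}
\item We have $N_{g,n}(\mathbf0;t)/\chi(\modm_{g,n})\to e^{-2\pi^2t}$. In particular, $\chi(\M_{g,n})\sim e^{-2\pi^2}\chi(\modm_{g,n})$, so $\chi(\M_{g,n})$ has sign $(-1)^D$ for large $g$.
\item For fixed $d\ge0$, uniformly in $\ep$ and in $\alpha$ with $|\alpha|=D-d$,
\[
c^\ep_{g,\alpha}(t)\sim\frac{(-g/5)^d}{d!}\,\frac{(6g-5+2n)!!}{12^g\,g!}\prod_{i=1}^n\frac1{2^{\alpha_i}(2\alpha_i+1)!}.
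\]
\end{itemize}
\end{theorem}

\begin{remark}
The method behind Theorem~\ref{th:rr} has several precedents. Chekhov \cite{Che} decomposed the generating function of $N_{g,n}$ into two Kontsevich tau-functions, and Andersen, Chekhov, Norbury and Penner \cite{ACNP} developed the resulting graph expansion. The case $t=0$ of Proposition~\ref{pr:graph} below is a form of this decomposition. Graph expansions for general local spectral curves are given in \cite{DOSS}, and a change of edge weights is used for Masur--Veech volumes in \cite{ABC}. Todd classes occur in the quantum volumes of the Virasoro minimal string \cite{CEMR}, and related sums over stable graphs occur for the $c=1$ string \cite{CER}. Our contribution in Theorem~\ref{th:rr} is the closed characteristic class formula for the compactified count. As for Theorem~\ref{th:alt}, the alternation for $g=t=0$ can be read from the explicit formula in \cite{BGM}.
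\end{remark}

\begin{remark}
Two questions are not answered here. The proof of Theorem~\ref{th:neg} and the table in \cite{DN} decide the conjecture for all types except the fourteen
\[
(1,4),(1,5),(1,6),\quad(2,2),\ldots,(2,5),\quad(3,1),\ldots,(3,4),\quad(4,1),(4,2),\quad(5,1).
\]
Each is a finite calculation, which we have not carried out. We also do not know whether, for fixed $n$ and large $g$, \emph{all} coefficients of the even polynomial of $\N_{g,n}$ alternate in sign.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:vir} relates the lattice point recursion to the Witten--Kontsevich theorem. Theorem~\ref{th:rr} is deduced in Section~\ref{sec:todd}. Theorems~\ref{th:neg} and \ref{th:alt} are proved in Section~\ref{sec:signs}, and Theorem~\ref{th:large} in Section~\ref{sec:euler}. The appendix lists the polynomials of type $(0,6)$.

\section{Virasoro constraints}\label{sec:vir}

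Let $\cq$ be the algebra of functions of an integer $p$ with basis
\[
e_{k,\sigma}(p)=\sigma^p\frac{p^{2k}}{(2k)!},\qquad k\ge0,\quad\sigma=\pm1.
\]
Each $N_{g,n}(\bb;t)$ is a symmetric element of $\cq^{\otimes n}$. For any family $P_{g,n}$ of such elements, let $P_g[a_1,\ldots,a_n]$ be the coefficient of $\prod e_{a_i}(b_i)$, taken to be zero for unstable types. Set
\[
Z_P=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\sum_{a_1,\ldots,a_n}P_g[a_1,\ldots,a_n]\,x_{a_1}\cdots x_{a_n}.
\]
Give $\hbar$ degree $2$ and each $x_a$ degree $1$. Then $Z_P$ has finitely many terms in each degree, so all operators below are well defined on it. We write $Z\doteq Z'$ when two series agree up to an invertible factor independent of the $x_a$.

For a linear functional $\lambda$ on $\cq$, put $\Delta_\lambda=\frac\hbar2\sum_{a,a'}\lambda(e_ae_{a'})\,\partial_a\partial_{a'}$, where $\partial_a=\partial/\partial x_a$. Wick's theorem (see \cite[Section 2]{GK}) states that
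\begin{equation}\label{eq:wick}
e^{\Delta_\lambda}Z_P\doteq Z_{P^\lambda},\qquad
P^\lambda_{g,n}(\bb)=\sum_G\frac1{|\Aut G|}\Big(\bigotimes_{e\in E(G)}\lambda\Big)\prod_vP_{h(v),n(v)}(\bb_{I(v)},\mathbf p_v).
\end{equation}
Here each edge $e$ carries a variable $p_e$ on which one copy of $\lambda$ acts, and $\mathbf p_v$ lists the variables on the half-edges at $v$.

For $f\in\cq$, define
\[
\widehat f^{\,\sigma}(u)=tf(0)+\sum_{p\ge1}p\,f(p)\,\sigma^pe^{-pu}.
\]
This is a rational function of $e^u$, which we expand at $u=0$. Let $\lambda_t(f)$ be the constant term of $\widehat f^{\,+}$. We have $\widehat e_{k,\tau}^{\,\sigma}=\xi_k^{\sigma\tau}$, where
\[
\xi_0^+=t+\frac1{4\sinh^2(u/2)},\qquad\xi_0^-=t-\frac1{4\cosh^2(u/2)},\qquad\xi_k^\pm=\frac1{(2k)!}\frac{d^{2k}\xi_0^\pm}{du^{2k}}.
\]
These functions are even. Differentiating $2m$ times and taking the constant term shows that
\begin{equation}\label{eq:xi}
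\xi_k^{\sigma\tau}(u)=\delta_{\sigma,\tau}\frac{2k+1}{u^{2k+2}}+\sum_{m\ge0}\lambda_t(e_{k,\tau}e_{m,\sigma})\,u^{2m}.
\end{equation}

Define operators
\[
X_\sigma=\sum_kx_{k,\sigma}u^{2k},\qquad J_\sigma=X_\sigma+\hbar\sum_{k,\tau}\xi_k^{\sigma\tau}(u)\,\partial_{k,\tau},
\]
and consider the constraints
\begin{equation}\label{eq:loop}
\Big(\no{J_\sigma^2}-4\sinh^2u\,J_\sigma+\frac\hbar{4\sinh^2u}+\hbar t\Big)Z_P=O(u^2),\qquad\sigma=\pm1.
\end{equation}
The colons indicate that derivatives are placed on the right. To unpack \eqref{eq:loop}, divide by $4\sinh^2u\,Z_P$ and require the negative powers of $u$ to vanish. For $W=1$ this says that the non-zero coefficients are among
\begin{equation}\label{eq:base}
P_0[(0,\sigma),(0,\sigma),(0,\sigma)]=\tfrac12,\qquad P_1[(1,\sigma)]=\tfrac1{48},\qquad P_1[(0,\sigma)]=\tfrac{6t-1}{24},
\end{equation}
and have these values. For $W\ge2$ and $A=(a_2,\ldots,a_n)$ with $a_j=(k_j,\sigma_j)$, it says that
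\begin{multline}\label{eq:rec}
(2k+1)P_g[(k,\sigma),A]=[u^{-2k-2}]\frac1{4\sinh^2u}\bigg\{2\sum_{j:\,\sigma_j=\sigma}\ \sum_{a=(m,\tau)}u^{2k_j}\xi_m^{\sigma\tau}P_g[a,A\setminus a_j]\\
+\sum_{\substack{a=(m,\tau)\\a'=(m',\tau')}}\xi_m^{\sigma\tau}\xi_{m'}^{\sigma\tau'}\Big(P_{g-1}[a,a',A]+\sum_{\substack{g_1+g_2=g\\A_1\sqcup A_2=A}}P_{g_1}[a,A_1]\,P_{g_2}[a',A_2]\Big)\bigg\}.
\end{multline}
Hence at most one family satisfies \eqref{eq:loop}.

\begin{lemma}\label{le:nor}
The family $N_{g,n}$ satisfies \eqref{eq:loop} with $t=0$.
\end{lemma}

\begin{proof}
By \cite{Nor}, we have $N_{0,3}=1$ and $N_{1,1}=(b^2-4)/48$ when $\sum b_i$ is even. This gives \eqref{eq:base}. For $W\ge2$ and $S=\{1,\ldots,n\}$, the recursion of \cite{Nor} is
\begin{multline*}
\Big(\sum_ib_i\Big)N_{g,n}(\bb)=\sum_{i<j}\sum_{p+r=b_i+b_j}pr\,N_{g,n-1}(p,\bb_{S\setminus\{i,j\}})\\
+\frac12\sum_i\sum_{p+q+r=b_i}pqr\Big[N_{g-1,n+1}(p,q,\bb_{S\setminus\{i\}})+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=S\setminus\{i\}}}N_{g_1,|I_1|+1}(p,\bb_{I_1})N_{g_2,|I_2|+1}(q,\bb_{I_2})\Big],
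\end{multline*}
where $p,q,r$ are positive, $r$ is even, and unstable terms are omitted.

Suppose that a rational function $\Phi(z)$ has poles only at $\pm1$ and vanishes at infinity. By the residue theorem, its coefficient of $z^B$ is $\sum_\sigma\sigma^B\Res_{u=0}e^{Bu}\Phi(\sigma e^{-u})\,du$. Since $\sum_{r\text{ even}}re^{-ru}=1/(2\sinh^2u)$, for $f,f'\in\cq$ we obtain
\[
\sum_{p+r=B}prf(p)=\sum_\sigma\sigma^B\Res_{u=0}\frac{\sinh Bu}{2\sinh^2u}\widehat f^{\,\sigma}du,\qquad
\sum_{p+q+r=B}pqrf(p)f'(q)=\sum_\sigma\sigma^B\Res_{u=0}\frac{\sinh Bu}{2\sinh^2u}\widehat f^{\,\sigma}\widehat{f'}^{\sigma}du.
\]
We have replaced $e^{Bu}$ by $\sinh Bu$ because the other factors are even.

Thus both sides of the recursion are quasi-polynomials in $b_1$, and we may take their odd parts. The left side gives $b_1N_{g,n}(\bb)$. On the right, the terms with $i\ne1$ are even and drop out, and $\sinh(b_1+b_j)u$ becomes $\sinh b_1u\cosh b_ju$. Now use $\sigma^{b_j}\cosh b_ju=\sum_mu^{2m}e_{m,\sigma}(b_j)$ and compare coefficients of $\sigma^{b_1}b_1^{2k+1}/(2k+1)!$. The result is \eqref{eq:rec}.
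\end{proof}

We next construct a solution of \eqref{eq:loop} from intersection numbers. Let $\kappa_j$ be the Arbarello--Cornalba classes \cite{AC}, and define
\begin{equation}\label{eq:K}
K=\exp\sum_{j\ge1}s_j\kappa_j,\qquad\text{where}\quad\sum_{j\ge1}s_jz^j=\log\frac z{e^z-1}=-\frac z2-\frac{z^2}{24}+\cdots.
\end{equation}
Put
\[
U_{g,n}(\bb)=2^{g-1}\sum_{\sigma=\pm1}\sigma^{b_1+\cdots+b_n}\int_{\M_{g,n}}K\exp\Big(\frac14\sum b_i^2\psi_i\Big).
\]

\begin{proposition}\label{pr:graph}
For every $t$, we have $N_{g,n}(\bb;t)=U^{\lambda_t}_{g,n}(\bb)$, and this family satisfies \eqref{eq:loop}.
\end{proposition}

\begin{proof}
Write $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\M_{g,n}}\prod\psi_i^{k_i}$ and
\[
\mathcal Z(T)=\exp\sum\frac{(2\hbar)^{g-1}}{n!}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,T_{k_1}\cdots T_{k_n}.
\]
The Witten--Kontsevich theorem \cite{Wit,Kon}, in the form of \cite{DVV}, states that $\mathcal Z$ is annihilated for $m\ge-1$ by
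\begin{equation}\label{eq:L}
\mathcal L_m=\sum_k\frac{(2k+2m+1)!!}{(2k-1)!!}\widetilde T_k\frac\partial{\partial T_{k+m}}+\hbar\sum_{i+j=m-1}(2i+1)!!(2j+1)!!\frac{\partial^2}{\partial T_i\partial T_j}+\delta_{m,-1}\frac{T_0^2}{4\hbar}+\frac{\delta_{m,0}}8,
\end{equation}
where $\widetilde T_k=T_k-\delta_{k,1}$. By \cite{MZ}, inserting $\exp\sum s_j\kappa_j$ into the integrals amounts to translating $\sum T_kz^k$ by $z(1-\exp(-\sum s_jz^j))$. For the class $K$, this translation is $-\sum_{k\ge2}z^k/k!$. It creates no unstable terms, for dimension reasons.

Since $b^{2k}/(4^kk!)=2^{-k}(2k-1)!!\,b^{2k}/(2k)!$, it follows that $Z_U$ is, up to a constant factor, the product of two translated copies of $\mathcal Z$. There is one copy for each $\sigma$, in the variables $T_k=2^{-k}(2k-1)!!\,x_{k,\sigma}$. Each is annihilated by the operators \eqref{eq:L}, now with $\widetilde T_0=T_0$ and $\widetilde T_k=T_k-1/k!$ for $k\ge1$.

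Let $Y_\sigma=\hbar\sum_k(2k+1)u^{-2k-2}\partial_{k,\sigma}$. Since $2\sinh^2u=\sum_{k\ge1}\frac{2^k}{(2k-1)!!}\frac{u^{2k}}{k!}$, we have
\[
X_\sigma+Y_\sigma-2\sinh^2u=\sum_k\frac{2^k\,\widetilde T_k}{(2k-1)!!}u^{2k}+\hbar\sum_k\frac{(2k+1)!!}{2^k}u^{-2k-2}\frac\partial{\partial T_k}.
\]
For $m\ge-1$, the coefficient of $u^{-2m-2}$ in $\no{(X_\sigma+Y_\sigma-2\sinh^2u)^2}+\hbar/(4u^2)$ is therefore $2^{1-m}\hbar\mathcal L_m$. Hence
\begin{equation}\label{eq:U}
\Big(X_\sigma^2+2X_\sigma Y_\sigma+Y_\sigma^2-4\sinh^2u\,(X_\sigma+Y_\sigma)+\frac\hbar{4u^2}\Big)Z_U=O(u^2).
\end{equation}

Conjugate this equation by $\exp\Delta_{\lambda_t}$. The operator $Y_\sigma$ is fixed, and $X_\sigma$ is sent to $X_\sigma+R_\sigma$, where
\[
R_\sigma=\hbar\sum_{m,k,\tau}\lambda_t(e_{m,\sigma}e_{k,\tau})\,u^{2m}\partial_{k,\tau}.
\]
By \eqref{eq:xi}, we have $X_\sigma+Y_\sigma+R_\sigma=J_\sigma$. The quadratic part of \eqref{eq:U} becomes $\no{J_\sigma^2}+[R_\sigma,X_\sigma]$, and
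\[
[R_\sigma,X_\sigma]+\frac\hbar{4u^2}=\hbar\Big(t-\frac1{12}+\frac1{4u^2}\Big)+O(u^2)=\hbar t+\frac\hbar{4\sinh^2u}+O(u^2).
\]
So $U^{\lambda_t}$ satisfies \eqref{eq:loop} for every $t$. By Lemma~\ref{le:nor} and uniqueness, $N=U^{\lambda_0}$. Finally, $\lambda_t-\lambda_0$ is $t$ times evaluation at $0$. Equations \eqref{eq:state} and \eqref{eq:wick} then give
\[
Z_{N(\,\cdot\,;t)}\doteq\exp(\Delta_{\lambda_t-\lambda_0})Z_N\doteq\exp(\Delta_{\lambda_t})Z_U.\qedhere
\]
\end{proof}

\section{Todd classes}\label{sec:todd}

The class $K$ was dictated by the kernel $\sinh^2u$ of the lattice point recursion. We now identify it geometrically.

\begin{lemma}\label{le:todd}
On $\M_{g,n}$ we have $K=\Td(T^{\log})/\Td(\mathbb E^\vee)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the universal curve, $\omega$ its dualising sheaf, $\Sigma$ the sum of the sections, and $\psi=c_1(\omega(\Sigma))$. The dual of $T^{\log}$ is $\Omega^{\log}=R\pi_*(\omega\otimes\omega(\Sigma))$, and $R\pi_*\omega=\mathbb E-\mathcal O$. The Grothendieck--Riemann--Roch theorem gives
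\[
\ch\Omega^{\log}-\ch\mathbb E+1=\pi_*\big((e^\psi-1)\ch(\omega)\Td(\pi)\big).
\]
As in Mumford's calculation \cite{Mum}, the class $\ch(\omega)\Td(\pi)$ differs from $e^\psi\psi/(e^\psi-1)$ by classes supported on the sections and the nodes. The rational class $\psi$ vanishes on both loci, so the right side is $\pi_*(\psi e^\psi)=\sum_j\kappa_j/j!$. Thus, for $j\ge1$, the class $\kappa_j$ is the $j$th power sum of the Chern roots of the virtual bundle $\Omega^{\log}-\mathbb E$. The Todd class of the dual of this bundle is the multiplicative class attached to $z/(e^z-1)$, which is $K$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rr}]
For $w\in\{0,1\}$, let $\mathbf1_w\in\cq$ be the indicator function of $p\equiv w\pmod2$. Then
\[
\sum_{p\ge1}p\,\mathbf1_w(p)e^{-pu}=-\frac d{du}\frac{e^{wu}}{e^{2u}-1}=-\frac d{du}\sum_{j\ge0}B_j(w/2)\frac{(2u)^{j-1}}{j!}.
\]
Differentiating $2k$ times and taking the constant term gives $\lambda_0(\mathbf1_wp^{2k})=-4^kB_{2k+2}(w/2)/(k+1)$. Hence, coefficient by coefficient in $x$,
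\begin{equation}\label{eq:theta}
\lambda_t\big(\mathbf1_w(p)\,e^{p^2x/4}\big)=\vartheta_w(x).
\end{equation}

By Proposition~\ref{pr:graph}, $N_{g,n}(\bb;t)$ is the graph sum \eqref{eq:wick} with $P=U$ and $\lambda=\lambda_t$. Split each term according to the parities $w(e)$ of the variables $p_e$. The factor at a vertex $v$ vanishes unless its arguments have even sum, in which case it is $2^{h(v)}$ times an integral over $\M_{h(v),n(v)}$. We have $\sum_vh(v)=g-h^1(G)$. The product of the classes $K$ at the vertices is $\iota_G^*K$, since kappa-classes are additive on boundary strata \cite{AC}. The variable $p_e$ enters the integrand only through $\exp(p_e^2(\psi_e'+\psi_e'')/4)$, which \eqref{eq:theta} converts to $\vartheta_{w(e)}(\psi'_e+\psi''_e)$. The projection formula now gives
\[
N_{g,n}(\bb;t)=2^g\int_{\M_{g,n}}\exp\Big(\frac14\sum b_i^2\psi_i\Big)K\,\Theta^\ep,
\]
and Lemma~\ref{le:todd} completes the proof.
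\end{proof}

\begin{remark}
In genus zero, each boundary divisor $\delta$ has a parity $w(\delta)$, namely the sum of the $\ep_i$ on either side of the node. Its normal bundle has class $-\psi'-\psi''$. So $\Theta^\ep$ is a product over the boundary divisors:
\[
\Theta^\ep=\prod_\delta\Big(t\,(1-w(\delta))\,\delta+\sum_{k\ge0}B_{2k}\big(\tfrac{w(\delta)}2\big)\frac{(-\delta)^k}{k!}\Big).
\]
This should be compared with the Todd series $\sum_kB_k(0)(-\delta)^k/k!$.
\end{remark}

\begin{example}
Take $t=1$ and $\ep=(1,1,1,1,0)$ on $\M_{0,5}$. There are six even and four odd boundary divisors, each with $\delta^2=-1$ and $\kappa_1\delta=1$. Three pairs of even divisors meet, as do twelve mixed pairs. Also $\kappa_1^2=5$ and $\kappa_2=1$. The constant coefficient is therefore
\[
\Big(\frac58-\frac1{24}\Big)-\frac12\Big(6\cdot\frac56+\frac4{12}\Big)+\Big(\frac6{60}-\frac{28}{480}\Big)+\Big(3\cdot\frac{25}{36}+12\cdot\frac5{72}\Big)=\frac78,
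\]
in agreement with the table in \cite{DN}.
\end{example}

\section{Signs of the coefficients}\label{sec:signs}

Let $\delta_{\rm irr}$ be the class of the non-separating boundary divisor. Let $\delta_{\rm ev}$ and $\delta_{\rm odd}$ be the sums of the separating divisors of even and odd parity. The degree one part of $K\Theta^\ep$ is
\begin{equation}\label{eq:C}
C=-\tfrac12\kappa_1+\big(\tfrac t2-\tfrac1{24}\big)\delta_{\rm irr}+\big(t-\tfrac16\big)\delta_{\rm ev}+\tfrac1{12}\delta_{\rm odd}.
\end{equation}
By Theorem~\ref{th:rr}, if $|\alpha|=D-1$ then $c^\ep_{g,\alpha}(t)$ has the sign of $\int\psi^\alpha C$. We evaluate this integral for two families of monomials. Recall that $\int\psi^\alpha\kappa_1=\langle\tau_{\alpha_1}\cdots\tau_{\alpha_n}\tau_2\rangle_g$, and that inserting $\tau_1$ multiplies an integral of type $(h,m)$ by $2h-2+m$. We write $(a)_j=a(a+1)\cdots(a+j-1)$, and use exponents in $\alpha$ to denote repeated entries.

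\begin{lemma}\label{le:zero}
Let $g=0$ and $\alpha=(1^{n-4},0^4)$. Then
\[
\int\psi^\alpha C\le(n-3)!\Big(3\max\big\{t-\tfrac16,\tfrac1{12}\big\}-\frac{n-2}4\Big).
\]
If $t=1$, the first $n-4$ points are even, and exactly two of the last four are odd, then $\int\psi^\alpha C=(n-3)!\,(6-n)/4$.
\end{lemma}

\begin{proof}
We have $\int\psi^\alpha\kappa_1=(n-2)!/2$. For dimension reasons, a boundary divisor contributes only if it splits the last four points into two pairs. For each of the three splittings, the divisors contribute non-negative amounts with total $\sum_i\binom{n-4}i\,i!\,(n-4-i)!=(n-3)!$. In the special case, one splitting is even and two are odd. Both claims now follow from \eqref{eq:C}.
\end{proof}

\begin{lemma}\label{le:pos}
Let $g\ge1$, $n=1+m+j$ and $\alpha=(3g-3+m,0^m,1^j)$. Suppose that exactly $l$ of the $m$ middle points are odd. If $m\ge2$, suppose also that the last $j$ points are even. Put $a=2g-1+m$. Then $\int\psi^\alpha C=(a)_j\,\beta/(24^gg!)$, where
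\[
\beta=\big(6t-\tfrac12\big)g+\big(t-\tfrac16\big)\binom m2-\big(t-\tfrac14\big)l(m-l)-\frac{a+j}{2a}\bigg(\frac{12g^2-12g+5}5+(2g-2)m+\binom{m+1}2\bigg).
\]
\end{lemma}

\begin{proof}
Put $\gamma_g=\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$, and first let $j=0$. The constraint $\mathcal L_1$ gives
\[
15\langle\tau_{3g-3}\tau_2\rangle_g=(6g-3)(6g-5)\gamma_g+\tfrac12\langle\tau_{3g-3}\tau_0^2\rangle_{g-1}=(36g^2-36g+15)\gamma_g.
\]
By the string and dilaton equations,
\[
\langle\tau_{3g-3+m}\tau_0^m\tau_2\rangle_g=\langle\tau_{3g-4+m}\tau_0^{m-1}\tau_2\rangle_g+(2g-2+m)\gamma_g.
\]
So $\int\psi^\alpha\kappa_1$ is $\gamma_g$ times the last bracket in $\beta$. Next,
\[
\int\psi^\alpha\delta_{\rm irr}=\tfrac12\langle\tau_{3g-3+m}\tau_0^{m+2}\rangle_{g-1}=12g\,\gamma_g.
\]

Now consider a separating divisor, for any $j$. Suppose that the side not containing the first point has genus $h$ and contains $i$ middle points. A non-zero contribution requires $3h-2+i=0$, so $h=0$ and $i=2$. In particular, there is no contribution if $m\le1$. When $j=0$, each pair of middle points contributes $\gamma_g$, and $l(m-l)$ of these pairs are odd.

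Finally, add the last $j$ points. This multiplies the kappa term by $(a+1)_j=(a)_j(a+j)/a$. It multiplies each boundary term by $(a)_j$, after summing over the sides on which the new points lie.
\end{proof}

As a check, the lemma reproduces the coefficient $\frac3{40960}$ of $\N_{2,1}$ and the coefficients $\frac{13}{1152}$ and $\frac{43}{4608}$ of $\N_{1,3}$ listed in \cite{DN}.

\begin{proof}[Proof of Theorem~\ref{th:neg}]
Suppose that $W\ge\max\{12,14t-2\}$. If $g=0$, then $n-2>\max\{12t-2,1\}$, and Lemma~\ref{le:zero} gives a negative coefficient in every parity class. If $g\ge1$, use Lemma~\ref{le:pos} with $m=0$, which applies to every parity class. It gives $\beta<0$ exactly when
\[
W>(12t-1)\,\frac{5g(2g-1)}{12g^2-12g+5}.
\]
The fraction lies strictly between $0$ and $\frac{12}{11}$, because $34g^2-89g+60$ has no real root. Since $\frac{12}{11}(12t-1)\le\max\{12,14t-2\}$, the first statement follows.

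Now let $t=1$. Lemma~\ref{le:zero} gives a negative coefficient for $g=0$ and all $n\ge7$. For $n\le6$ there is none, by the table in \cite{DN} and the appendix. This proves the third statement. For $g\ge1$, Lemma~\ref{le:pos} gives the following values, where the parity of the first point is chosen to make the total even.
\begin{center}
\begin{tabular}{@{}ccccccc@{}}\toprule
$(g,n)$&$(1,7)$&$(2,6)$&$(3,5)$&$(4,3)$&$(5,2)$&$(g,1)$, $g\ge6$\\
$(m,l,j)$&$(4,2,2)$&$(5,2,0)$&$(4,2,0)$&$(2,1,0)$&$(1,0,0)$&$(0,0,0)$\\\midrule
$\beta$&$-\frac15$&$-\frac{17}{30}$&$-\frac{11}5$&$-\frac{19}{60}$&$-\frac32$&$-\frac1{10}(12g^2-67g+5)$\\\bottomrule
\end{tabular}
\end{center}
All of these are negative, and $\beta$ decreases as $j$ increases. This covers every type with $g\ge1$ and $g+n\ge8$.
\end{proof}

\begin{example}
The first counterexample in genus zero can be confirmed from \cite{DN} alone. Take $b_1,b_2$ odd and the other arguments even, and put $y_i=b_i^2/4$. The dilaton equation is
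\begin{equation}\label{eq:dilaton}
\N_{g,n+1}(\bb,2)-\N_{g,n+1}(\bb,0)=(2g-2+n)\N_{g,n}(\bb).
\end{equation}
The coefficient of $y_3$ in $\N_{0,5}$ is $\frac12$, and the top coefficient of $y_3y_6^2$ in $\N_{0,6}$ is $\frac32$. So $y_3y_6$ has coefficient $3\cdot\frac12-\frac32=0$ in $\N_{0,6}$. The top coefficient of $y_3y_6y_7^2$ in $\N_{0,7}$ is $6$, so $y_3y_6y_7$ has coefficient $4\cdot0-6$. Thus $b_3^2b_6^2b_7^2$ has coefficient $-\frac3{32}$ in $\N_{0,7}$, as Lemma~\ref{le:zero} predicts.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
The condition is necessary because $N_{1,1}(0;t)=(6t-1)/12$. Assume that $t\le\frac16$. Let $P$ be the family $N_{g,n}(\bb;t)$, which satisfies \eqref{eq:base} and \eqref{eq:rec} by Proposition~\ref{pr:graph}. Put
\[
Q_g[(k_1,\sigma_1),\ldots,(k_n,\sigma_n)]=(-1)^{D-k_1-\cdots-k_n}P_g[(k_1,\sigma_1),\ldots,(k_n,\sigma_n)].
\]
Then
\[
(-1)^{D-|\alpha|}c^\ep_{g,\alpha}(t)=\frac1{\prod_i(2\alpha_i)!}\sum_{\sigma_1,\ldots,\sigma_n}\sigma_1^{\ep_1}\cdots\sigma_n^{\ep_n}\,Q_g[(\alpha_1,\sigma_1),\ldots,(\alpha_n,\sigma_n)].
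\]
So the inequalities will follow once every $Q_g[\cdots]$ is shown to be non-negative.

Substitute $u=\sqrt{-1}\,\theta$ and put $\eta_m^\pm(\theta)=(-1)^{m+1}\xi_m^\pm(u)$. Explicitly,
\[
\eta_0^+=\frac1{4\sin^2(\theta/2)}-t,\qquad\eta_0^-=\frac1{4\cos^2(\theta/2)}-t,\qquad\eta_m^\pm=\frac1{(2m)!}\frac{d^{2m}\eta_0^\pm}{d\theta^{2m}}.
\]
The first sum in \eqref{eq:rec} involves moduli spaces of dimension $D-1$, and the other terms involve total dimension $D-2$. The signs therefore cancel, and \eqref{eq:rec} remains true with $P,u,\xi,\sinh$ replaced by $Q,\theta,\eta,\sin$.

We claim that each $\eta_m^\pm/\sin\theta$ has non-negative Laurent coefficients, and that in $\eta_m^+/\sin\theta$ every odd power from $\theta^{-2m-3}$ onwards has a positive coefficient. The series $\csc^2$ and $\sec^2$ have non-negative coefficients, and all odd powers from $\theta^{-1}$ onwards occur in $\csc\theta$ with positive coefficients. The only coefficient of any $\eta^\pm_m$ that can be negative is the constant term $\frac1{12}-t\ge-\frac1{12}$ of $\eta_0^+$. Thus $\eta_0^+$ is $\theta^{-2}(1-\theta^2/12)$ plus a series with non-negative coefficients. Moreover,
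\[
\Big(1-\frac{\theta^2}{12}\Big)\frac\theta{\sin\theta}=\frac{1-\theta^2/12}{1-\theta^2/\pi^2}\prod_{j\ge2}\Big(1-\frac{\theta^2}{j^2\pi^2}\Big)^{-1}
\]
has positive coefficients in $\theta^2$, because $\pi^2<12$. This proves the claim.

Each term of the recursion contains at most two factors $\eta$, and the kernel supplies two factors $1/\sin\theta$. So the recursion for $Q$ has non-negative weights. The initial values $\frac12$, $\frac1{48}$ and $\frac{1-6t}{24}$ are non-negative, and hence $Q\ge0$ by induction on $W$.

Now let $t<\frac16$. We show inductively that $Q_g[(k_1,+),\ldots,(k_n,+)]>0$ whenever $\sum k_i\le D$. This holds for $W=1$, so let $W\ge2$. If $n\ge2$, choose $j\ge2$ with $k_j$ maximal, and put $m=D-1-\sum_{i\ne1,j}k_i\ge0$. The corresponding term of the first sum is positive, because $\theta^{2k_j}\eta_m^+/\sin^2\theta$ begins in degree $2k_j-2m-4\le-2k_1-2$. If $n=1$, then the term $Q_{g-1}[(D-2,+),(0,+)]$ has positive weight, because $\eta^+_{D-2}\eta^+_0/\sin^2\theta$ begins in degree $-2D-2\le-2k_1-2$.
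\end{proof}

\section{Euler characteristics and large genus}\label{sec:euler}

By \cite{Nor}, we have $N_{h,m}(\mathbf0)=\chi(\modm_{h,m})$. The Harer--Zagier formula \cite{HZ} can be written
\begin{equation}\label{eq:hz}
\chi(\modm_{h,m})=(-1)^{h+m-1}(2h-1)\frac{2\zeta(2h)}{(2\pi)^{2h}}\,(2h-3+m)!,
\end{equation}
which is also valid for $h=0$. We will see that the graphs with one vertex dominate the sum \eqref{eq:state}.

\begin{proof}[Proof of Theorem~\ref{th:large}]
\emph{The constant term.} The graph with one vertex and $k\le g$ loops contributes
\[
\frac{t^k}{2^kk!}\frac{\chi(\modm_{g-k,n+2k})}{\chi(\modm_{g,n})}=\frac{(-2\pi^2t)^k}{k!}\cdot\frac{(2g-2k-1)\,\zeta(2g-2k)}{(2g-1)\,\zeta(2g)}
\]
to the ratio $N_{g,n}(\mathbf0;t)/\chi(\modm_{g,n})$. The last factor is at most $2$ in absolute value and tends to $1$ for each $k$. By dominated convergence, these contributions sum to $e^{-2\pi^2t}+o(1)$.

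Now consider graphs with $\nu\ge2$ vertices. Put $W_v=2h(v)-2+n(v)\ge1$, so that $\sum W_v=W$ and $n(v)\le W_v+2$. Since $|2h(v)-1|\le W_v$, equation \eqref{eq:hz} gives
\[
|\chi(\modm_{h(v),n(v)})|\le W_v!\,(2\pi)^{n(v)-W_v},\qquad|\chi(\modm_{g,n})|\ge c\,W!\,(2\pi)^{n-W}
\]
for some $c=c(n)>0$. With $s=4\pi^2|t|$, the contribution of $G$ to the ratio is therefore at most
\[
\frac{s^{|E(G)|}}{c\,|\Aut G|}\,\frac{\prod_vW_v!}{W!}
\]
in absolute value.

Number the vertices. A graph is then specified by the $W_v$, by one of $\nu^n$ placements of the tails, and by the numbers $e_{vv'}$ of edges joining $v$ to $v'$. The weight $1/|\Aut G|$ is replaced by the reciprocal of $\nu!\prod_{v<v'}e_{vv'}!\prod_v2^{e_{vv}}e_{vv}!$. Put
\[
\rho_v=\max\big\{\sqrt{W_v/W},\,1/\sqrt\nu\big\}\le1.
\]
By the Cauchy--Schwarz inequality, $\sum\rho_v\le2\sqrt\nu$. Let $m_v\le W_v+2$ be the number of ends of edges at $v$. Multiply each term by $\prod_v\rho_v^{m_v-W_v-2}\ge1$, and then sum over all $e_{vv'}$ without restriction. This bounds the sum of $s^{|E(G)|}/(\prod e_{vv'}!\prod2^{e_{vv}}e_{vv}!)$ by
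\[
\exp\Big(\frac s2\big(\textstyle\sum\rho_v\big)^2\Big)\prod_v\rho_v^{-W_v-2}\le e^{2s\nu}\,\nu^\nu\prod_v(W/W_v)^{W_v/2}.
\]
Stirling's inequalities give $\nu^\nu\le e^\nu\nu!$ and
\[
\frac{\prod_vW_v!}{W!}\le e^\nu W^{-1/2}\prod_vW_v^{1/2}(W_v/W)^{W_v}.
\]
The graphs with $\nu$ vertices therefore contribute at most
\[
c^{-1}\nu^ne^{(2s+2)\nu}\sum_{W_1+\cdots+W_\nu=W}W^{-1/2}\prod_vW_v^{1/2}(W_v/W)^{W_v/2}.
\]
Single out a vertex with $W_v$ maximal. Its factor, together with $W^{-1/2}$, is at most $1$. Every other vertex has $W_v\le W/2$, and
\[
\sum_{1\le j\le W/2}j^{1/2}(j/W)^{j/2}\le W^{-1/2}\sum_{j\ge1}j\,2^{-(j-1)/2}\le12\,W^{-1/2}.
\]
So the total over all $\nu\ge2$ is at most
\[
c^{-1}\sum_{\nu\ge2}\nu^{n+1}e^{(2s+2)\nu}\big(12\,W^{-1/2}\big)^{\nu-1}=O(W^{-1/2}).
\]
This proves the first statement.

\emph{The high degree terms.} Aggarwal \cite{Agg} proved that for fixed $m$, uniformly over $k_1+\cdots+k_m=3h-3+m$,
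\[
\langle\tau_{k_1}\cdots\tau_{k_m}\rangle_h\sim\frac{f(h,m)}{\prod(2k_i+1)!!}\quad\text{as }h\to\infty,\qquad\text{where}\quad f(h,m)=\frac{(6h-5+2m)!!}{24^hh!}.
\]
By Stirling's formula, for bounded $m$ the number $f(h,m)$ lies between two positive constant multiples of $(9/4)^h(2h-3+m)!$.

The degree $d$ part of $K\Theta^\ep$ is a sum, with bounded coefficients, of monomials in psi- and kappa-classes on graphs with at most $d$ edges. Apart from the choice of vertex genera, there are boundedly many such terms. By \cite{AC}, an integral containing $r$ kappa-classes is a fixed linear combination of psi-class integrals with at most $r$ additional points. The exponents $\alpha_i$ are unchanged in this process.

Consider a term with $r$ additional points, of which $r_v$ are at the vertex $v$. Summing over the vertex genera gives at most a constant multiple of
\[
\frac{(9/4)^g}{\prod(2\alpha_i+1)!!}\sum_{W_1+\cdots+W_\nu=W}\prod_v(W_v+r_v-1)!=O\bigg(\frac{g^r\,f(g,n)}{\prod(2\alpha_i+1)!!}\bigg).
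\]
Here we have used the bound $\sum_{j_1+\cdots+j_\nu=j}\prod j_v!=O(j!)$ for fixed $\nu$. The only term with $r=d$ comes from $(-\kappa_1/2)^d/d!$, and it is
\[
\frac{(-1/2)^d}{d!}\langle\tau_{\alpha_1}\cdots\tau_{\alpha_n}\tau_2^d\rangle_g\sim\frac{(-1/2)^d}{d!}\Big(\frac{6g}{15}\Big)^d\frac{f(g,n)}{\prod(2\alpha_i+1)!!}.
\]
All other terms have $r<d$ and are negligible. The second statement now follows from Theorem~\ref{th:rr} and the identity $4^kk!\,(2k+1)!!=2^k(2k+1)!$.
\end{proof}

\appendix
\section{Table of the polynomials of type $(0,6)$}

Put $y_i=b_i^2/4$, and let $k$ be the number of odd arguments. The cubic part of $\N_{0,6}$ is $\frac16\sum y_i^3+\frac32\sum y_i^2y_j+6\sum y_iy_jy_l$. The other coefficients are listed below, where the subscripts $o$ and $e$ indicate odd and even arguments. The first row is taken from \cite{DN}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
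\begin{tabular}{@{}ccccccccc@{}}\toprule
$k$&$y_o^2$&$y_e^2$&$y_oy_{o'}$&$y_oy_e$&$y_ey_{e'}$&$y_o$&$y_e$&$1$\\\midrule
0&--&$\frac83$&--&--&$9$&--&$\frac{109}6$&$34$\\
2&$\frac76$&$\frac5{12}$&$\frac92$&$\frac94$&$0$&$\frac{239}{48}$&$\frac{143}{48}$&$\frac{129}{32}$\\
4&$\frac5{12}$&$\frac76$&$\frac32$&$\frac94$&$9$&$\frac83$&$\frac{31}{24}$&$2$\\
6&$\frac83$&--&$\frac92$&--&--&$\frac{137}{48}$&--&$\frac{93}{32}$\\\bottomrule
\end{tabular}
\end{center}
By \eqref{eq:C}, each quadratic coefficient is obtained from the corresponding one in the first row by subtracting $\frac3{4\alpha_1!\cdots\alpha_6!}\int\psi^\alpha\delta_{\rm odd}$. The coefficients of $y_e$ then follow from \eqref{eq:dilaton} and the polynomials of type $(0,5)$ in \cite{DN}. For odd $b$ and $a=(b^2-1)/4$, the string equation of \cite{DN} gives
\begin{align*}
\N_{0,6}(b,1,0,0,0,0)&=7+7a+\tfrac53a^2+\tfrac16a^3,\\
\N_{0,6}(b,1,1,1,0,0)&=6+6a+\tfrac53a^2+\tfrac16a^3,\\
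\N_{0,6}(b,1,1,1,1,1)&=15+15a+\tfrac{14}3a^2+\tfrac16a^3.
\end{align*}
These determine the coefficients of $y_o$ and the constant terms.

\end{document}
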